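\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{thm}{Theorem}
\def\CC{\mathbb{C}}
\DeclareMathOperator\Endo{End}
\DeclareMathOperator\rank{rank}

\title{Quantum Wielandt's Inequality via generic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a linear space of complex $D\times D$ matrices, one of whose powers is the full matrix algebra. Micha\l{}ek and Shitov proved that $L^k$ is then the full algebra for every $k\geq 2D^2(6+\log_2D)$. We give a short proof from first principles, which yields the same conclusion for every $k\geq D^2-1$. It compares a generic product of elements of $L$ with the two products obtained by deleting its first and its last factor.
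\end{abstract}

\section{Introduction}
For a linear space $L$ of matrices, write $L^k$ for the span of the products of exactly $k$ of its elements. This note concerns the following problem, raised by P\'erez-Garc\'ia, Verstraete, Wolf and Cirac \cite{PVWC}.

\begin{conjecture}
There is an absolute constant $c$ with the following property. If some power of a linear space $L$ of $D\times D$ matrices has dimension $D^2$, then $\dim L^k=D^2$ whenever $k\geq cD^2$.
\end{conjecture}

Sanz, P\'erez-Garc\'ia, Wolf and Cirac \cite{SPWC} obtained a threshold of order $D^4$, and Micha\l{}ek and Shitov \cite{MS} lowered it to $2D^2(6+\log_2D)$. The conjecture was later settled by Shitov \cite{ShitovGrowth}. We have not seen the text of that work, and we take its threshold, $D^2+2D-3$, from the account in \cite[Section 1.1]{VGSA}.

Such a threshold bounds the number of sites that must be blocked to make a normal Matrix Product State injective. It also bounds the index of primitivity of a quantum channel, and so plays the role that Wielandt's inequality \cite{Wielandt} plays for stochastic matrices. We refer to \cite{PVWC,SPWC} for these applications.

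If $L$ contains an invertible matrix $A$, there is a very short argument \cite[Appendix A]{PVWC}. The inclusion $AL^j\subset L^{j+1}$ shows that $\dim L^j$ never drops, and equality for one $j$ implies equality for all larger $j$. In \cite[Lemma 2]{SPWC} this was adapted, by means of the Jordan form, to a matrix $A$ that is merely non-nilpotent. The obstacle is that every matrix in $L$ may be nilpotent. For this reason the proof in \cite{MS} first constructs a non-nilpotent matrix of controlled rank in a power of $L$. The construction is a descent through square-zero matrices, and it relies on a rank estimate from the work \cite{ShitovLength} on lengths of matrix algebras.

We keep the dimension count of \cite{PVWC,SPWC}, but we do not look for a non-nilpotent matrix. In place of the powers of one matrix we use products $A_1\cdots A_m$ of independently chosen generic elements of $L$. These are never zero, and their ranks stop decreasing for some $m<D$, just as the ranks of powers do in Fitting's lemma. The identity $A\cdot A^m=A^m\cdot A$ is replaced by
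$$A_0\cdot(A_1\cdots A_m)=(A_0\cdots A_{m-1})\cdot A_m.$$
The two bracketed matrices need not be equal. However, both are generic, so they give the same dimensions, and this is all that the count requires. The outcome is the following statement.

\begin{thm}
If some power of a linear space $L$ of complex $D\times D$ matrices has dimension $D^2$, then $\dim L^k=D^2$ for every $k\geq D^2-1$. In particular, this holds for every $k\geq 2D^2(6+\log_2D)$.
\end{thm}

Apart from elementary linear algebra, the proof uses one fact: in a complex vector space, a finite intersection of nonempty Zariski open sets is dense.

Genericity has been used in this area in other ways. Jia and Capel \cite{JC}, building on work of Klep and \v{S}penko, treat the case when the space $L$ itself is generic, whereas here $L$ is arbitrary. Generic block matrices with entries in $L$ are among the tools of \cite{VGSA}, where a linear bound is proved for the related problem on products of \emph{at most} $k$ factors.

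\section{Notation}\label{sec:notation}
Let $E:=\Endo(\CC^D)$ and let $L\subset E$ be a linear subspace. The product of two subspaces of $E$ is the span of the products of their elements, and $L^0:=\CC I$. For $B\in E$ we put $BL^j:=\{BX:X\in L^j\}$. The space $BE$ consists of all matrices whose image lies in that of $B$, so $\dim BE=D\rank B$.

A \emph{word} of length $m$ is a matrix $A_1\cdots A_m$, where the $A_i$ are arbitrary elements of $L$, not necessarily taken from a fixed basis. The only word of length $0$ is $I$. The tuples $(A_1,\dots,A_m)$ form a vector space $L^{\times m}$. Taking maxima over all words $B$ of length $m$, we define:
\begin{enumerate}
\item $r_m:=\max\rank B$,
\item $f_m(j):=\max\dim BL^j$, for $j\geq0$.
\end{enumerate}
A word $B$ of length $m$ is \emph{generic} if it attains all these maxima, that is, if $\rank B=r_m$ and $\dim BL^j=f_m(j)$ for every $j\geq0$.

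\section{Quantum Wielandt's Inequality}
From now on we assume that $L^N=E$ for some $N\geq1$. Then $E=LL^{N-1}\subset LE$, and hence
\begin{equation}\label{eq:full}
L^mE=E\quad\text{for all } m\geq0.
\end{equation}
In particular, no power of $L$ is zero, and once a power equals $E$, so do all later ones.

\begin{lemma}\label{lem:generic}
The tuples whose product is a generic word form a nonempty Zariski open set $U_m\subset L^{\times m}$. The generic words of length $m$ span $L^m$.
\end{lemma}

\begin{proof}
Let $B=A_1\cdots A_m$. Each of the numbers $\rank B$ and $\dim BL^j$ is the rank of a matrix whose entries are polynomials on $L^{\times m}$. It is therefore maximal on a nonempty Zariski open set. As $L^j=L^N$ for $j\geq N$, the set $U_m$ is a finite intersection of such sets, so it is open and dense.

If a linear form $\varphi$ on $L^m$ vanishes on the generic words, then the polynomial $\varphi(A_1\cdots A_m)$ vanishes on $U_m$, hence identically. Thus $\varphi=0$.
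\end{proof}

The next lemma is the dimension count of \cite{PVWC,SPWC}, carried out for generic words.

\begin{lemma}\label{lem:growth}
If $r_m=r_{m+1}=r$, then $BL^{rD-1}=BE$ for every generic word $B$ of length $m$.
\end{lemma}

\begin{proof}
Write $f=f_m$. We have $f(0)=1$ and $f(j)\leq rD$, with equality for $j\geq N$. Since $BL^{rD-1}\subset BE$ and $\dim BE=rD$, it is enough to show that $f(rD-1)=rD$.

Choose $(A_0,\dots,A_m)$ in the intersection of the nonempty open sets $U_{m+1}$, $U_m\times L$ and $L\times U_m$. Then the three words
$$W=A_0\cdots A_m,\qquad P=A_0\cdots A_{m-1},\qquad S=A_1\cdots A_m$$
are generic. The matrices $S$ and $W=A_0S$ both have rank $r$, so $A_0$ is injective on the image of $S$. Hence $\dim WL^j=\dim SL^j=f(j)$ for all $j$. On the other hand $W=PA_m$, so
\begin{equation}\label{eq:shift}
WL^j\subset PL^{j+1}.
\end{equation}
The two sides of \eqref{eq:shift} have dimensions $f(j)$ and $f(j+1)$, which gives $f(j)\leq f(j+1)$.

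Suppose that $f(j)=f(j+1)$. Then \eqref{eq:shift} is an equality. Multiplying it on the right by $L^i$ we get $f(j+i)=f(j+i+1)$ for all $i\geq0$, and therefore $f(j)=f(j+N)=rD$. So $f$ starts at $f(0)=1$ and increases strictly until it reaches $rD$. It follows that $f(rD-1)=rD$.
\end{proof}

\begin{theorem}\label{thm:main}
We have $L^k=E$ for every $k\geq D^2-1$.
\end{theorem}

\begin{proof}
The integers $D=r_0\geq r_1\geq r_2\geq\cdots$ are positive, because no power of $L$ is zero. Let $m$ be the first index with $r_m=r_{m+1}$, and call this common value $r$. Each of the first $m$ steps is a strict decrease, so $m\leq D-r$.

By Lemma \ref{lem:growth}, every generic word $B$ of length $m$ satisfies $BE=BL^{rD-1}\subset L^{m+rD-1}$. These words span $L^m$ by Lemma \ref{lem:generic}, so \eqref{eq:full} gives
$$E=L^mE\subset L^{m+rD-1}.$$
All later powers of $L$ equal $E$ as well, and
$$m+rD-1\leq (r+1)(D-1)\leq D^2-1.\qedhere$$
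\end{proof}

\begin{remark}
The threshold is within $D-1$ of the best possible one, since in \cite[Example 1]{SPWC} the first power equal to $E$ has exponent $D^2-D$. For $D=2$ it is exact. Indeed, let $L$ be spanned by $A=e_{21}+e_{22}$ and $B=e_{12}$, where the $e_{ij}$ are matrix units. Then $\dim L^2\leq3$ because $B^2=0$, while $A^3=A$, $BAB=B$, $A^2B=e_{22}$ and $BA^2=e_{11}+e_{12}$ span $E$.
\end{remark}

\begin{remark}
If $L$ contains an invertible matrix, then $m=0$, and the proof reduces to that of \cite[Appendix A]{PVWC}. Otherwise $r\leq D-1$, and it gives $L^{D^2-D}=E$. This applies in particular when all matrices in $L$ are nilpotent.
\end{remark}

\begin{remark}
The proof is valid over any infinite field. Extension of scalars preserves $\dim L^k$, so Theorem \ref{thm:main} holds over every field.
\end{remark}

\end{document}
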